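\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\bl}{\mathsf b}
\newcommand{\wh}{\mathsf w}
\newcommand{\f}{\mathsf f}
\newcommand{\e}{\mathsf e}
\newcommand{\x}{\mathsf x}
\newcommand{\zz}{\boldsymbol\alpha}
\newcommand{\dabel}{\boldsymbol d}
\newcommand{\Db}{\boldsymbol D_{\boldsymbol\beta}}
\newcommand{\graph}{\mathsf G}
\newcommand{\Gb}{\mathsf G_{\boldsymbol\beta}}
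\newcommand{\kast}{\mathsf K}
\newcommand{\Kb}{\mathsf K_{\boldsymbol\beta}}
\newcommand{\sA}{\mathsf A}
\newcommand{\ch}{\mathsf R}
\newcommand{\Rin}{\mathsf R^{\mathrm{in}}}
\newcommand{\col}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\res}{res}

\title{A short proof of the inverse Kasteleyn formula\\ for astroidal zig-zag graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berggren, Borodin and George introduced astroidal zig-zag graphs, which generalize the Aztec diamond to arbitrary Newton polygons. They inverted the Kasteleyn matrix of these graphs, for all Fock weights, by a double contour integral.

We give a short proof of their theorem in full generality. We write each entry of their matrix as the mass of an interval under a measure on the sides of the Newton polygon. The measure has total mass zero and is supported on two intervals, and these intervals are nested along the edges of the graph. One computation then verifies the inversion identity at every vertex, whether in the bulk or on the boundary.
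\end{abstract}

\section{Introduction}

The dimer model picks a perfect matching of a finite weighted graph with probability proportional to the product of its edge weights. For planar bipartite graphs, Kenyon~\cite{Ken97} expressed all edge correlations through minors of the inverse Kasteleyn matrix. A usable formula for that matrix is therefore the starting point of most asymptotic results.

For the Aztec diamond, contour integral formulas were found by Chhita--Johansson--Young~\cite{CJY15} for one-periodic weights, by Berggren--Borodin~\cite{BB23} for generic doubly periodic weights, and by Boutillier--de Tili\`ere~\cite{BdT24} for Fock's weights. Berggren--Borodin--George~\cite{BBG} extended the last formula to \emph{astroidal zig-zag graphs} (AZ graphs). This is the main theorem of~\cite{BBG}, and it is the basis of the results on limit shapes and local statistics obtained there. Our purpose is to give a simpler proof of it.

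\subsection{Formula for the inverse Kasteleyn matrix}

Let $\graph$ be a minimal periodic bipartite graph with Newton polygon $N$, carrying Fock's weights for an M-curve $\Sigma$. An AZ graph $\Gb\subset\graph$ is enclosed by zig-zag paths $\beta_e$, one for each side $e$ of $N$. The position of a vertex $\x$ relative to these paths determines an interval $I_\x=[\ell_\x,r_\x]\subset\partial N$, and hence a contour $C(I_\x)$ on $\Sigma$. The formula also involves an explicit kernel $\omega_{\bl,\wh}$ on $\Sigma\times\Sigma$ and the whole-plane inverses $\sA^u$ attached to the vertices $u$ of $N$. All of these are defined below.

\begin{theorem}[{\cite[Theorem~1.3]{BBG}}; cf.\ Theorem~\ref{thm:main}]
For every AZ graph and every Fock weighting, the Kasteleyn matrix has the two-sided inverse with entries
\begin{equation}\label{eq:intro}
\iint_{C(I_\wh)\prec C(I_\bl)}\omega_{\bl,\wh}
+\ind{\ell_\bl\in I_\wh}\sA^{\ell_\bl}_{\bl,\wh}
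-\ind{r_\bl\in I_\wh}\sA^{r_\bl}_{\bl,\wh}.
\end{equation}
\end{theorem}

The genus is arbitrary, the weights need not be periodic, and we obtain all eight versions of the formula stated in~\cite[Section~4.1]{BBG}.

\subsection{Idea of the proof}

Apply the row of the Kasteleyn matrix at a white vertex $\wh'$ to~\eqref{eq:intro}. If all neighbors $\bl$ of $\wh'$ belonged to $\Gb$ and had the same interval $I_\bl$, the double integral would be annihilated and the other two terms would give the identity matrix. The difficulty is that $I_\bl$ varies, and that some neighbors are missing at the boundary.

We deal with both issues at once. Give a vertex $\x$ the sign $\tau_\x(e)=+$ or $-$ according to whether it is to the left or to the right of $\beta_e$, counting \emph{all vertices of the zig-zag path itself} as being on its inner side. Then $\tau_\wh\le\tau_\bl$ along every edge, and $\tau_\x$ has four sign changes at every vertex of $\Gb$, boundary vertices included.

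As a function of the interval $I_\bl$, the expression~\eqref{eq:intro} is a complex measure on the sides of $N$. It has total mass zero and is supported where $\tau_\bl=-$. So we may evaluate it, for all $\bl\sim\wh'$ simultaneously, on one negative interval of $\tau_{\wh'}$. The result is~\eqref{eq:intro} for the neighbors that are present, and zero for those that are missing.

\subsection{Relation to earlier work}

The formula, the chambers and the transport of their sign intervals are due to~\cite{BBG}. Like the proofs in~\cite{BdT24,BBG}, ours is a direct verification in which the missing neighbors are shown to contribute zero. Lemmas~\ref{lem:chambers}, \ref{lem:labels}, \ref{lem:kernel} and~\ref{lem:A} have counterparts in~\cite[Lemmas~3.15--3.17, 4.1, 4.7 and~4.8]{BBG}. We prove them here, and for Lemmas~\ref{lem:labels} and~\ref{lem:kernel} the reasoning is essentially that of~\cite{BBG}. The link between sign changes and winding numbers behind Lemma~\ref{lem:chambers} is also familiar from the twisted polytopes of Karshon--Tolman~\cite{KT93}.

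The new ingredients are the functions $\tau_\x$ and the measure. They replace the longest parts of the proof in~\cite{BBG}:
\begin{itemize}
\item the four-part invariance statement and the identities for $0$-chains on which it rests (Lemma~4.9 to Proposition~4.11 there). The equality of the eight formulas now follows from the uniqueness of an inverse;
\item the separate verifications at inner and outer vertices, each of which determines the intervals of all the neighbors (Section~4.5 there);
\item the count of convex vertices and the tracking of their sections along the boundary (Lemmas~3.13 and~3.18 there).
\end{itemize}
We use no result of~\cite{BBG}. Our inputs, listed in Section~\ref{sec:prelim}, concern only theta functions and the infinite graph, and they are inputs of~\cite{BBG} as well.

The recent preprint~\cite[Section~6]{Tau} describes another route. There the finite Kasteleyn matrix is the map induced on $H^1$ by a morphism of bundles, and it is inverted using a toric cover and a Cauchy kernel. That approach aims to derive the formula, whereas ours verifies it and needs no sheaf cohomology. We have seen only an excerpt of~\cite{Tau}, so we do not attempt a detailed comparison.

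\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the quoted results. Section~\ref{sec:AZ} contains the combinatorial part of the proof, and Section~\ref{sec:inverse} the analytic part. Appendix~\ref{app} treats a degenerate type of corner.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We mostly keep the notation of~\cite{BBG}. Black is identified with $+1$ and white with $-1$, and $\col(\cdot)$ denotes the color of an object. For a convex polygon $N$, let $V(N)$ and $E(N)$ be its sets of corners and sides. We write $[\ell,r]$ for the closed counterclockwise interval of $\partial N$ from $\ell$ to $r$. The notations $e=[v_-,v_+]$ and $v=e_-\cap e_+$ list objects in counterclockwise order.

A \emph{sign function} is a map $E(N)\to\{+,-\}$. Its \emph{sign intervals} are its maximal runs of equal signs, regarded as closed intervals of $\partial N$. A \emph{move} reverses the sign of a side whose two neighbors have opposite signs. It hands that side from one sign interval to the next, and it neither creates nor destroys an interval. A labeling of the sign intervals can therefore be carried through a move.

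\subsection{Minimal periodic bipartite graphs}

Let $\graph$ be a $\ZZ^2$-periodic planar bipartite graph whose faces are disks. We identify each edge with its midpoint, which is a vertex of the medial graph. A vertex $\x$ of $\graph$ is enclosed by a medial face $P_\x$, a closed polygon whose corners are the edges at $\x$. Orient $\partial P_\x$ counterclockwise for white $\x$ and clockwise for black $\x$.

A \emph{strand} is a maximal directed medial path that goes straight at each medial vertex. The edges it visits form a \emph{zig-zag path}. We say that $\x$ \emph{lies on} a strand if the strand contains a side of $P_\x$. In that case $\x$ is to the left of the strand if it is white, and to the right if it is black.

We assume that $\graph$ is \emph{minimal}: no strand is closed or crosses itself, and no two strands visit two common edges in the same order. The homology classes of the strands of $\graph/\ZZ^2$ make up the boundary of the convex \emph{Newton polygon} $N$~\cite{GK13}. The set $\zz$ of strands thus splits into families $\zz_e$, $e\in E(N)$. The strands in $\zz_e$ are pairwise disjoint, and each stays within bounded distance of a line directed by $\vec e$. We use the following fact~\cite[Lemma~8]{BCTiso}.
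\begin{itemize}
\item[(O)] The sides of $P_\x$ belong to distinct families $\zz_e$. Their counterclockwise order around $\x$ is the counterclockwise order of the corresponding $e$ on $\partial N$.
\end{itemize}

\subsection{Fock's dimer model}

We follow~\cite{Foc15,BCT}. Let $\Sigma$ be an M-curve of genus $g$ with a distinguished oval $A_0$, period matrix $\Omega$, theta function $\theta$ and prime form $E$. The Abel map is suppressed from the notation. The function $\theta$ is even and has no zero on $\RR^g$. The prime form is antisymmetric, has weight $-\frac12$ in each variable, and vanishes only on the diagonal, where $E(\zeta,\eta)\sim(\eta-\zeta)/\sqrt{d\zeta}\sqrt{d\eta}$. We also need the classical transformation rule~\cite{Fay73}.
\begin{itemize}
\item[(T)] Both $\theta(\zeta-z)$ and $E(z,\zeta)$ are unchanged when $\zeta$ goes around an $A$-cycle, and both are multiplied by $\exp(-\pi\ii\Omega_{jj}-2\pi\ii(\zeta-z)_j)$ when it goes around $B_j$. For $E$, this holds up to signs independent of $z$.
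\end{itemize}

Fix $t\in\RR^g$ and an \emph{angle function} $\zz\to A_0$. This is a map that respects the cyclic order of the families $\zz_e$ and gives distinct values to strands in distinct families. We identify a strand with its angle, lifted once and for all to the universal cover of $A_0$. For a divisor $D$, put $E_D(\zeta):=\prod_pE(p,\zeta)^{D_p}$.

Given a reference face $\f_0$, the \emph{discrete Abel map} of a vertex or face $\x$ is
\[
\dabel(\x):=\sum_{\alpha\in\zz}\bigl(\ind{\x\text{ is right of }\alpha}-\ind{\f_0\text{ is right of }\alpha}\bigr)\,\alpha .
\]
For a vertex $\x$ it has degree $\col(\x)$. Consider an edge $\bl\wh$ with adjacent faces $\f_\pm$, at which $\partial P_\wh$ passes from a strand $\alpha$ to a strand $\beta$. \emph{Fock's Kasteleyn matrix} has the nonzero entry
\[
\kast_{\wh,\bl}:=\frac{E(\alpha,\beta)}{\theta(t+\dabel(\f_-))\,\theta(t+\dabel(\f_+))}
\]
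at this edge, and it vanishes at nonadjacent pairs. Define
\[
g_\wh(\zeta):=\theta(t+\zeta+\dabel(\wh))E_{\dabel(\wh)}(\zeta),\qquad
g_\bl(\zeta):=\frac{E_{\dabel(\bl)}(\zeta)}{\theta(-t+\zeta-\dabel(\bl))},\qquad
g_{\bl,\wh}:=\frac{g_\wh}{g_\bl}.
\]
By~\cite[Section~3.4]{BCT}, $g_{\bl,\wh}$ is a meromorphic $1$-form, and on the infinite graph
\begin{equation}\label{eq:ker}
\sum_{\bl}\kast_{\wh,\bl}\,g_\bl^{-1}=0,\qquad \sum_{\wh}g_\wh\,\kast_{\wh,\bl}=0 .
\end{equation}

\subsection{Whole-plane inverse Kasteleyn matrices}

For an interval $J\subset\partial N$, let $C(J)$ consist of small counterclockwise circles around the angles of the families $\zz_e$ with $e\subset J$. In each identity below, only finitely many angles occur as poles in any variable, and the other angles are ignored.

Delete from $\partial N$ the interior of every side $e$ such that $g_{\bl,\wh}$ has a pole in $\zz_e$. One of the remaining arcs contains all the sides at which $g_{\bl,\wh}$ has a zero~\cite[Lemma~34]{BCT}. This arc is the \emph{null sector}. (When there is no such zero, the arc is selected by a convention that will play no role.) For $u\in V(N)$ and any corner $v$ in the null sector, set
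\[
\sA^u_{\bl,\wh}:=\frac1{2\pi\ii}\int_{C([u,v])}g_{\bl,\wh}.
\]
We use three properties of these matrices. The first is~\cite[Theorem~40]{BCT}. The other two are immediate from the definition and the residue theorem.
\begin{itemize}
\item[(A1)] $\kast\sA^u=\sA^u\kast=\mathsf I$ on $\graph$.
\item[(A2)] $\sA^{v_-}_{\bl,\wh}-\sA^{v_+}_{\bl,\wh}=\frac1{2\pi\ii}\int_{C(e)}g_{\bl,\wh}$ for every side $e=[v_-,v_+]$.
\item[(A3)] If a strand of $\zz_e$ has $\bl$ on its left and $\wh$ on its right, then $g_{\bl,\wh}$ vanishes at its angle, and so $\sA^u_{\bl,\wh}=0$ for both endpoints $u$ of $e$.
\end{itemize}

\section{Astroidal zig-zag graphs}\label{sec:AZ}

\subsection{Definition of AZ graphs}

Choose a \emph{boundary strand} $\beta_e\in\zz_e$ for each $e\in E(N)$. For $v=e_-\cap e_+$, let $\e_v$ be the crossing of $\beta_{e_-}$ and $\beta_{e_+}$. As in the construction of the intervals in~\cite[Section~3.6]{BBG}, these two strands are taken to cut the plane into four cones, that is, to cross once. Appendix~\ref{app} removes this convention.

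Let $\Gamma$ be the closed medial path that follows each $\beta_e$, $e=[v_-,v_+]$, from $\e_{v_+}$ to $\e_{v_-}$. At $\e_v$ it therefore passes from $\beta_{e_+}$ to $\beta_{e_-}$. Color $e$ black if $\Gamma$ follows the direction of $\beta_e$, and white otherwise. A vertex $\x$ is \emph{$\beta_e$-outer} if it has the color of $e$ and the part of $\Gamma$ on $\beta_e$ contains a side of $P_\x$. Define a divisor $\Db$ by
\begin{equation}\label{eq:D}
\Db|_{\zz_e}:=-\dabel(\x_e)|_{\zz_e},
\end{equation}
where $\x_e$ is any vertex that lies on $\beta_e$ and has the color of $e$.

\begin{definition}[{\cite[Section~3.1]{BBG}}]\label{def:AZ}
Suppose that:
\begin{enumerate}
\item $\Gamma$ is a simple counterclockwise cycle, bounding a closed disk $\Delta$;
\item for each vertex $\x$, the sides $e$ for which $\x$ is $\beta_e$-outer are consecutive on $\partial N$;
\item $\deg\Db=0$.
\end{enumerate}
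The \emph{AZ graph} $\Gb$ consists of the edges of $\graph$ whose midpoints are in $\Delta$, together with their endpoints. A vertex of $\Gb$ is \emph{inner} if it is not $\beta_e$-outer for any $e$. We write $\Kb$ for Fock's Kasteleyn matrix of $\Gb$.
\end{definition}

Condition~2 is all that we need from the requirement in~\cite{BBG} that the visits of the boundary to a vertex be consecutive.

\subsection{Chambers}

The boundary strands cut the plane into \emph{chambers}, called \emph{inner} if they lie in $\Delta$ and \emph{outer} otherwise. For $p\in\RR^2$, define
\[
\sign_p(e):=\begin{cases}
+,&\text{if $p$ is to the left of $\beta_e$},\\
-,&\text{if $p$ is to the right of $\beta_e$},\\
\col(e),&\text{if $p\in\beta_e$}.
\end{cases}
\]
This depends only on the chamber when $p$ is on no boundary strand. In general, $\sign_p$ is the sign function of the chamber $\ch_p$ reached by pushing $p$ slightly off each $\beta_e$ through it, to the side with sign $\col(e)$. Along the part of $\Gamma$ on $\beta_e$, that is the side on which $\Delta$ lies. Hence $\ch_p$ is inner if and only if $p\in\Delta$.

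\begin{lemma}\label{lem:chambers}
Let $p\in\beta_e$ be on no other boundary strand. The values of $\sign_p$ at the two neighbors of $e$ are opposite if $p\notin\Gamma$, and are both $-\col(e)$ if $p\in\Gamma$. Consequently, inner chambers have four sign intervals and outer chambers have two.
\end{lemma}

\begin{proof}
Let $e=[v_-,v_+]$, and move $p$ forward along $\beta_e$. Since $N$ is convex, the sign at the side preceding $e$ changes from $-$ to $+$, and it does so at $\e_{v_-}$. The sign at the side following $e$ changes from $+$ to $-$, at $\e_{v_+}$. The two signs therefore agree exactly between these crossings, that is, on $\Gamma$. Their common value is $-$ if $\e_{v_+}$ comes first, which means that $e$ is black, and it is $+$ otherwise.

It follows that crossing a boundary strand away from $\Gamma$ is a move, while crossing $\Gamma$ inward creates two sign changes. Far away in a generic direction $\xi$, the sign of $e$ is that of $\det(\vec e,\xi)$, which changes twice around $\partial N$. This proves the last claim.
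\end{proof}

Two inner chambers are \emph{adjacent} if they share a segment of a strand. Their sign functions then differ by a move.

\begin{lemma}\label{lem:labels}
The sign intervals of the inner chambers $\ch$ can be labeled counterclockwise as $J_k(\ch)$, $k\in\ZZ/4\ZZ$, so that $J_k(\ch)$ has sign $(-1)^k$ and the moves between adjacent chambers preserve the labels.
\end{lemma}

\begin{proof}
Label one chamber and carry the labels along paths. The interior of $\Delta$ is simply connected, so it suffices to check a small loop around a crossing of $\beta_e$ and $\beta_{e'}$ in that interior. Consecutive boundary strands cross only on $\Gamma$, so $e$ and $e'$ are not neighbors. The loop thus shifts one sign change across $e$ and back, and another across $e'$ and back.
\end{proof}

We fix such a labeling from now on.

\subsection{The sign function of a vertex}

\begin{definition}
For a vertex $\x$ of $\graph$, put $\tau_\x(e):=\col(e)$ if $\x$ lies on $\beta_e$, and $\tau_\x(e):=\sign_\x(e)$ otherwise.
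\end{definition}

\begin{example}
In the Aztec diamond, $\sign_\x$ has four sign intervals at inner vertices and two at outer vertices. In contrast, $\tau_\x(e)=\col(e)$ at all of them.
\end{example}

For every edge $\e=\bl\wh$ of $\graph$, we have
\begin{equation}\label{eq:mono}
\tau_\wh\le\sign_\e\le\tau_\bl .
\end{equation}
Indeed, if $\beta_e$ passes through $\e$, all three functions equal $\col(e)$ at $e$. Otherwise $\wh$, $\e$ and $\bl$ are on the same side of $\beta_e$. In that case we use $\tau_\wh\le\sign_\wh$ and $\sign_\bl\le\tau_\bl$, which hold because a strand has its white vertices on the left and its black vertices on the right.

\begin{proposition}\label{prop:vertex}
Let $\x$ be a vertex of $\Gb$. Then $\tau_\x$ has four sign intervals. They can be labeled counterclockwise as $J_k(\x)$, with sign $(-1)^k$, so that for all $p\in P_\x\cap\Delta$,
\[
J_k(\x)\supset J_k(\ch_p)\quad\text{if }(-1)^k=\col(\x),\qquad
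J_k(\x)\subset J_k(\ch_p)\quad\text{if }(-1)^k=-\col(\x).
\]
If $\x$ is inner, then $P_\x\subset\Delta$.
\end{proposition}

\begin{proof}
We take $\x=\wh$ white; for a black vertex, exchange the colors and the signs. Let $F$ be the set of white sides $e$ of $N$ such that $\wh$ lies on $\beta_e$. Let $T\subset F$ consist of those for which $\wh$ is $\beta_e$-outer. By Definition~\ref{def:AZ}, $T$ is empty or an interval. The function $\sign_\wh$ is positive on $F$ and is not constant, so $F\ne E(N)$. For $S\subset F$, let $s^S$ be $\sign_\wh$ with its signs on $S$ made negative. Then
\[
\tau_\wh=s^F,\qquad \sign_p=s^{S(p)}\quad\text{for }p\in P_\wh,\quad\text{where }S(p):=\{e\in F:p\in\beta_e\}.
\]

\emph{Step 1: two neighbors $e_-,e_+\in F$ both belong to $T$.} By (O), going clockwise around $P_\wh$, the side on $\beta_{e_+}$ is immediately followed by the side on $\beta_{e_-}$. Their common corner must be $\e_v$, where $v=e_-\cap e_+$. Since $e_\pm$ have the color of $\wh$, the clockwise direction is the one in which $\Gamma$ follows these strands. So $\Gamma$ enters $\e_v$ along the first side and leaves along the second.

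\emph{Step 2: moves.} Apply Lemma~\ref{lem:chambers} on the sides of $P_\wh$. The neighbors of any $e\in F\setminus T$ have opposite signs in $\sign_\wh$, and they are not in $F$ by Step~1. So adding such an $e$ to $S$ is always a move. The neighbors of any $e\in T$ are positive in $\sign_\wh$, and they are not in $F\setminus T$. So if $S\cap T$ is a nonempty interval, extending it by one element of $T$ is also a move.

We claim that such moves lead from $\sign_p$ to $\tau_\wh$ for every $p$ in the nonempty set $Q:=P_\wh\cap\Delta$. If $T=\varnothing$, they lead from every $s^S$ to $\tau_\wh$. In particular $\sign_\wh$ has four sign intervals, as $\sign_p$ does, and so $Q=P_\wh$.

If $T\ne\varnothing$, then $\wh\notin\Delta$. Thus $\sign_\wh$ has two sign intervals while $\sign_p$ has four, and $S(p)$ must meet $T$. If it contains two elements of $T$, then $\Gamma$ turns at $p$, so they are neighbors. Hence $S(p)\cap T$ is a nonempty interval, which proves the claim. We also see that $Q$ is the union of the sides of $P_\wh$ indexed by $T$, and this is an arc by Step~1.

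\emph{Step 3: labels.} Our moves only enlarge negative intervals. They therefore carry the labels of $\ch_p$ to a labeling of $\tau_\wh$ with the stated inclusions. Any two points of $Q$ are joined by a path in $Q$ along which $S(p)$ changes by one element at a time. At each change, $\ch_p$ is replaced by an adjacent inner chamber. Equally labeled negative intervals of the two chambers overlap, so they lie in the same negative interval of $\tau_\wh$. Hence the labeling does not depend on $p$.
\end{proof}

An edge $\e=\bl\wh$ of $\Gb$ is a point of $P_\bl\cap P_\wh\cap\Delta$. Taking $p=\e$ at both endpoints gives
\begin{equation}\label{eq:nest}
J_k(\bl)\subset J_k(\wh)\quad\text{for odd }k,\qquad
J_k(\wh)\subset J_k(\bl)\quad\text{for even }k .
\end{equation}

\section{Exact inverse Kasteleyn formula for AZ graphs}\label{sec:inverse}

\subsection{Statement of the formula}

For any black vertex $\bl$ and white vertex $\wh$ of $\graph$, define
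\[
\omega_{\bl,\wh}(\zeta,\eta):=\frac1{(2\pi\ii)^2}\,
\frac{\theta(-t+\Db+\eta-\zeta)}{E(\zeta,\eta)\,\theta(-t+\Db)}\,
\frac{g_\wh(\eta)E_{\Db}(\eta)}{g_\bl(\zeta)E_{\Db}(\zeta)} .
\]
For each vertex $\x$ of $\Gb$, choose any $p\in P_\x\cap\Delta$ and put $\Rin_\x:=\ch_p$. Fix an even $j\in\ZZ/4\ZZ$ and a sign $\kappa=\pm1$, and let $i:=j+\kappa$. Set
\[
I_\bl=[\ell_\bl,r_\bl]:=J_i(\Rin_\bl),\qquad I_\wh=[\ell_\wh,r_\wh]:=J_j(\Rin_\wh).
\]
The variable $\zeta$ runs over $C(I_\bl)$ and $\eta$ runs over $C(I_\wh)$. The notation $C\prec C'$ means that, around a common angle, the circle of $C$ lies inside that of $C'$.

\begin{theorem}\label{thm:main}
The matrix $\Kb$ is invertible, and each of the following matrices is its inverse:
\begin{align*}
\mathsf X_{\bl,\wh}&:=\kappa\Bigl(\iint_{C(I_\wh)\prec C(I_\bl)}\omega_{\bl,\wh}
+\ind{\ell_\bl\in I_\wh}\sA^{\ell_\bl}_{\bl,\wh}-\ind{r_\bl\in I_\wh}\sA^{r_\bl}_{\bl,\wh}\Bigr),\\
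\mathsf Y_{\bl,\wh}&:=\kappa\Bigl(\iint_{C(I_\bl)\prec C(I_\wh)}\omega_{\bl,\wh}
-\ind{\ell_\wh\in I_\bl}\sA^{\ell_\wh}_{\bl,\wh}+\ind{r_\wh\in I_\bl}\sA^{r_\wh}_{\bl,\wh}\Bigr).
\end{align*}
\end{theorem}

\begin{corollary}
The matrices $\mathsf X=\mathsf Y$ do not depend on $j$, on $\kappa$, or on the chambers $\Rin_\x$. Moreover, $\Kb$ is square with nonzero determinant, so $\Gb$ has a dimer cover.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} contains~\cite[Theorem~4.3]{BBG}. The chambers used there correspond to $p=\x$ for inner $\x$, and to an interior point $p$ of the side of $P_\x$ on $\beta_e$ for $\beta_e$-outer $\x$. The intervals are specified there by transporting one sign change, a convex vertex $v$, to all inner chambers. By Lemma~\ref{lem:labels}, the transported sign change is the common endpoint of $J_i(\ch)$ and $J_j(\ch)$ for a fixed pair $(i,j)$. The factor called $\sign(v)$ there is $\kappa$. Formula~\eqref{eq:intro} is $\mathsf X$ with $\kappa=1$.
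\end{remark}

\subsection{Poles of the kernel and zeros of $\sA^u$}

In the next two lemmas, $\bl$ and $\wh$ are arbitrary black and white vertices of $\graph$.

\begin{lemma}\label{lem:kernel}
The kernel $\omega_{\bl,\wh}$ is a meromorphic $1$-form in each variable. Its poles lie at angles and on the diagonal. The pole on the diagonal is simple, with
\[
\res_{\zeta=\eta}\omega_{\bl,\wh}=-\frac{g_{\bl,\wh}(\eta)}{(2\pi\ii)^2},\qquad
\res_{\eta=\zeta}\omega_{\bl,\wh}=\frac{g_{\bl,\wh}(\zeta)}{(2\pi\ii)^2}.
\]
At the angles of $\zz_e$, there is no pole in $\zeta$ if $\tau_\bl(e)=+$, and no pole in $\eta$ if $\tau_\wh(e)=-$.
\end{lemma}

\begin{proof}
In either variable, the kernel is a multiple of $\theta(\cdot-z_1)\theta(\cdot-z_2)/E_Z(\cdot)$, where $z_1+z_2$ is the Abel image of $Z$. Here $Z=\eta+\dabel(\bl)+\Db$ for the variable $\zeta$, and $Z=\zeta-\dabel(\wh)-\Db$ for the variable $\eta$. Since $\deg\Db=0$, both divisors have degree $2$. So the expression has weight $1$, and the multipliers in (T) cancel. The possible poles and the residues are read off from the definition.

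The strands of $\zz_e$ cut the plane into strips, and the coefficients of $\dabel|_{\zz_e}$ weakly increase from left to right. By~\eqref{eq:D}, $(\dabel+\Db)|_{\zz_e}$ vanishes in the strip containing $\x_e$. If $\tau_\bl(e)=+$, then $\bl$ is in this strip or to its left. If $\tau_\wh(e)=-$, then $\wh$ is in this strip or to its right. In both cases the relevant divisor $Z$ has nonpositive coefficients on $\zz_e$.
\end{proof}

\begin{lemma}\label{lem:A}
If $\tau_\bl(e)=+$ and $\tau_\wh(e)=-$, then $\sA^u_{\bl,\wh}=0$ for both endpoints $u$ of $e$.
\end{lemma}

\begin{proof}
Suppose that $e$ is black. Then $\wh$ is to the right of $\beta_e$, while $\bl$ is to its left or lies on it. By (A3), the function $a:=\sA^u_{\cdot,\wh}$ vanishes to the left of $\beta_e$. At a white vertex $\wh'$ lying on $\beta_e$, property (A1) therefore reduces to
\[
\kast_{\wh',\bl'}\,a(\bl')+\kast_{\wh',\bl''}\,a(\bl'')=0,
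\]
where $\bl'$ and $\bl''$ are the neighbors of $\wh'$ along the zig-zag path. So it suffices to find one zero of $a$ on this path. Let $e'$ be the other side of $N$ at $u$, and pick $\alpha\in\zz_{e'}$ with $\wh$ on its right. Since $\vec e$ and $\vec e\,'$ are linearly independent, the path has a black vertex to the left of $\alpha$, and $a$ vanishes there by (A3).

If $e$ is white, apply the same argument to $\sA^u_{\bl,\cdot}$, using $\sA^u\kast=\mathsf I$.
\end{proof}

\subsection{A measure on the sides of $N$}

Fix a white vertex $\wh$ of $\Gb$. For any black vertex $\bl$ of $\graph$ and any interval $J=[\ell,r]$, put
\[
m_\bl(J):=\iint_{C(I_\wh)\prec C(J)}\omega_{\bl,\wh}
+\ind{\ell\in I_\wh}\sA^{\ell}_{\bl,\wh}-\ind{r\in I_\wh}\sA^{r}_{\bl,\wh},
\]
where $\zeta$ runs over $C(J)$. The last two terms telescope, so $m_\bl(J)=\sum_{e\subset J}m_\bl(e)$. Thus $m_\bl$ is a complex measure on $E(N)$, and $\mathsf X_{\bl,\wh}=\kappa\,m_\bl(I_\bl)$.

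\begin{proposition}\label{prop:measure}
The measures $m_\bl$ have the following properties.
\begin{enumerate}
\item The total mass of $m_\bl$ is zero.
\item If $\tau_\bl(e)=+$, then $m_\bl(e)=0$.
\item For every white vertex $\wh'$, summing over all its neighbors in $\graph$ gives
\[
\sum_{\bl\sim\wh'}\kast_{\wh',\bl}\,m_\bl([\ell,r])=\bigl(\ind{\ell\in I_\wh}-\ind{r\in I_\wh}\bigr)\ind{\wh'=\wh}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1. In the sum over all sides, the terms with $\sA$ cancel. For fixed $\eta\in C(I_\wh)$, the $\zeta$-circles enclose every pole of $\omega_{\bl,\wh}$, including $\zeta=\eta$. The double integral vanishes by the residue theorem.

2. Let $e=[v_-,v_+]$, and integrate in $\zeta$ first. By Lemma~\ref{lem:kernel}, the only possible pole inside $C(e)$ is $\zeta=\eta$. If $e\subset I_\wh$, then (A2) gives
\[
m_\bl(e)=-\frac1{2\pi\ii}\int_{C(e)}g_{\bl,\wh}+\sA^{v_-}_{\bl,\wh}-\sA^{v_+}_{\bl,\wh}=0 .
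\]
If $e\not\subset I_\wh$, the double integral is zero, and a term with $\sA$ is present only if $e$ touches $I_\wh$. In that case $e$ is negative for $\Rin_\wh$, so $\tau_\wh(e)=-$ by Proposition~\ref{prop:vertex}. The term vanishes by Lemma~\ref{lem:A}.

3. The kernel depends on $\bl$ only through $g_\bl(\zeta)^{-1}$, so~\eqref{eq:ker} annihilates the double integral. Apply (A1) to the other two terms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\wh,\wh'$ be white vertices of $\Gb$, and let $J=[\ell,r]:=J_i(\wh')$. We claim that for every edge $\e=\bl\wh'$ of $\graph$,
\begin{equation}\label{eq:claim}
m_\bl(J)=\begin{cases}m_\bl(I_\bl),&\text{if $\e$ is an edge of $\Gb$},\\ 0,&\text{otherwise}.\end{cases}
\end{equation}

In the first case, $m_\bl$ is supported on $J_i(\bl)\cup J_{i+2}(\bl)$. By~\eqref{eq:nest} and Proposition~\ref{prop:vertex}, both $J$ and $I_\bl$ contain $J_i(\bl)$ and are disjoint from $J_{i+2}(\bl)$. So they have the same mass.

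In the second case, $\sign_\e$ has a single negative interval $L$, by Lemma~\ref{lem:chambers}. By~\eqref{eq:mono}, $L$ contains the support of $m_\bl$ and lies in one negative interval of $\tau_{\wh'}$. So $J$ contains all of the support or none of it, and either way its mass is zero. This proves~\eqref{eq:claim}.

Item~3 of Proposition~\ref{prop:measure} now gives
\[
(\Kb\mathsf X)_{\wh',\wh}=\kappa\sum_{\bl\sim\wh'}\kast_{\wh',\bl}\,m_\bl(J)
=\kappa\bigl(\ind{\ell\in I_\wh}-\ind{r\in I_\wh}\bigr)\ind{\wh'=\wh}.
\]
For $\wh'=\wh$, we have $\ell\in J_{i-1}(\wh)\subset J_{i-1}(\Rin_\wh)$ and $r\in J_{i+1}(\wh)\subset J_{i+1}(\Rin_\wh)$. The two larger intervals are disjoint, and $I_\wh=J_{i-\kappa}(\Rin_\wh)$. So the difference of indicators equals $\kappa$, and $\Kb\mathsf X=\mathsf I$.

Next, exchange the colors. Fix a black vertex $\bl$ of $\Gb$, let $\eta$ run over $C([\ell,r])$, and put
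\[
m_\wh([\ell,r]):=\iint_{C(I_\bl)\prec C([\ell,r])}\omega_{\bl,\wh}
-\ind{\ell\in I_\bl}\sA^{\ell}_{\bl,\wh}+\ind{r\in I_\bl}\sA^{r}_{\bl,\wh}.
\]
The terms with $\sA$ have changed sign, and so has the diagonal residue in Lemma~\ref{lem:kernel}. The proof of Proposition~\ref{prop:measure} therefore shows that $m_\wh$ has total mass zero and vanishes where $\tau_\wh=-$. For a black vertex $\bl'$ of $\Gb$, the proof of~\eqref{eq:claim} applies to $[\ell,r]:=J_j(\bl')$, with positive intervals in place of negative ones. It gives
\[
(\mathsf Y\Kb)_{\bl,\bl'}=\kappa\bigl(\ind{r\in I_\bl}-\ind{\ell\in I_\bl}\bigr)\ind{\bl'=\bl}=\ind{\bl'=\bl},
\]
because $I_\bl=J_{j+\kappa}(\Rin_\bl)$. Finally, $\mathsf Y=\mathsf Y\Kb\mathsf X=\mathsf X$, so this matrix is a two-sided inverse of $\Kb$. \qed

\appendix

\section{Repeated crossings at a corner}\label{app}

Minimality allows $\beta_{e_-}$ and $\beta_{e_+}$ to cross at several edges $\e_1,\dots,\e_{2k+1}$, listed along $\beta_{e_-}$, one of which is chosen as $\e_v$. We show that this only amounts to subdividing the corner edge, and that Theorem~\ref{thm:main} remains valid.

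The crossings alternate in orientation. Around either endpoint of an even-numbered crossing, the side on $\beta_{e_+}$ is immediately followed counterclockwise by the side on $\beta_{e_-}$. By (O), there is no room for a third side, so both endpoints have degree two. Hence $\e_1,\dots,\e_{2k+1}$ form a path whose interior vertices have degree two.

The whole path belongs to $\Gb$. This is clear if $\Gamma$ enters and leaves it through opposite ends. Otherwise, since $\Gamma$ is simple, $\e_v$ is an end edge and $\Gamma$ passes clockwise around the corresponding end vertex. That vertex is then outside $\Delta$, and the rest of the path is inside.

Replace each such path by a single edge $\e_v$. Section~\ref{sec:AZ} applies to the resulting graph, since it uses only (O), the directions of the strands, and Conditions~1 and~2 of Definition~\ref{def:AZ}. Now restore the paths. Every restored vertex $\x$ and edge $\e$ satisfies $\tau_\x=\sign_\e=\sign_{\e_v}$. Give these vertices the labeled intervals of the chamber $\ch_{\e_v}$ of the contracted graph, and use that chamber as $\Rin_\x$.

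Then~\eqref{eq:mono} and~\eqref{eq:nest} still hold, as do the inclusions between $J_k(\x)$ and $J_k(\Rin_\x)$. Edges outside $\Gb$ still have two sign intervals. These are the only facts about sign intervals used in Section~\ref{sec:inverse}, so the proof applies unchanged.

\begin{thebibliography}{99}

\bibitem{BB23} T.~Berggren and A.~Borodin, \emph{Geometry of the doubly periodic Aztec dimer model}, arXiv:2306.07482.

\bibitem{BBG} T.~Berggren, A.~Borodin and T.~George, \emph{Dimer models on astroidal zig-zag graphs}, arXiv:2605.03896.

\bibitem{BCTiso} C.~Boutillier, D.~Cimasoni and B.~de Tili\`ere, \emph{Isoradial immersions}, J. Graph Theory 99 (2022); arXiv:1912.10297.

\bibitem{BCT} C.~Boutillier, D.~Cimasoni and B.~de Tili\`ere, \emph{Minimal bipartite dimers and higher genus Harnack curves}, Probab. Math. Phys. 4 (2023); arXiv:2112.12622.

\bibitem{BdT24} C.~Boutillier and B.~de Tili\`ere, \emph{Fock's dimer model on the Aztec diamond}, arXiv:2405.20284.

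\bibitem{CJY15} S.~Chhita, K.~Johansson and B.~Young, \emph{Asymptotic domino statistics in the Aztec diamond}, Ann. Appl. Probab. 25 (2015); arXiv:1212.5414.

\bibitem{Fay73} J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Mathematics 352, Springer, 1973.

\bibitem{Foc15} V.~V.~Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.

\bibitem{GK13} A.~B.~Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013); arXiv:1107.5588.

\bibitem{KT93} Y.~Karshon and S.~Tolman, \emph{The moment map and line bundles over presymplectic toric manifolds}, J. Differential Geom. 38 (1993).

\bibitem{Ken97} R.~Kenyon, \emph{Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997).

\bibitem{Tau} \emph{Tau functions in the dimer model}, preprint, arXiv:2612.18992.

\end{thebibliography}

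\end{document}
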